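\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fix}{Fix}
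\DeclareMathOperator{\lcm}{lcm}

\title{A short proof of the Arc-Floer conjecture for plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{BL} it was proved that, for a reduced plane curve germ $f$, the compactly supported cohomology of the restricted $m$-contact locus is a shift of the Floer homology of the $m$-th power of the monodromy. We give a short proof of this theorem. Both groups are read off from the curves of multiplicity one in a resolution of the surface $z^m=f(x,y)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\C\{x,y\}$ be a reduced power series vanishing at the origin, and let $m\geq1$ be an integer. We compare two graded groups attached to these data, one defined by jets and the other by symplectic topology.

The first is the compactly supported cohomology, in the analytic topology, of the \emph{restricted $m$-contact locus}
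\[
\X_m=\bigl\{\gamma\in(\C[t]/(t^{m+1}))^2 \ \big|\ \gamma(0)=0,\ f(\gamma(t))\equiv t^m \bmod t^{m+1}\bigr\}.
\]

For the second, let $M$ be the Milnor fiber of $f$. It is a Liouville domain, and the monodromy can be represented by a graded exact symplectomorphism $\varphi\colon M\to M$ which is the identity near $\partial M$. The iterate $\varphi^m$ therefore has a fixed point Floer homology $\HF_\bullet(\varphi^m,+)$, see \cite{Sei01,Ulj,McL,FP}.

Both groups make sense for isolated hypersurface singularities of any dimension, and the \emph{Arc-Floer conjecture} of Budur, Fern\'andez de Bobadilla, L\^e and Nguyen \cite{BFLN} predicts that they differ only by a shift. It is supported by the following results.
\begin{enumerate}
\item The Euler characteristics agree up to sign, by a theorem of Denef and Loeser \cite{DL02}.
\item The two groups are limits of spectral sequences with matching first pages \cite{McL,BFLN}.
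\item De la Bodega and de Lorenzo Poza \cite{BL} proved the conjecture for plane curves. De Lorenzo Poza and Huang \cite{LH} proved it for semihomogeneous singularities, under conditions on the dimension and the degree.
\end{enumerate}
Our purpose is to give a simpler proof of the result for plane curves.

\begin{theorem}[{\cite[Theorem 1.1]{BL}}]\label{main}
For every reduced $f\in\C\{x,y\}$ with $f(0,0)=0$ and every $m\geq1$,
\[
H_c^{\bullet+2m+1}(\X_m)\cong\HF_\bullet(\varphi^m,+).
\]
\end{theorem}

\begin{remark}
Coefficients are in $\Z$, and the sign and grading conventions are those of \cite{BL,FP}. From Floer theory we use two general facts, both also used in \cite{BL}: invariance under isotopy and McLean's spectral sequence. They are stated in \S\ref{floer-facts}.
\end{remark}

The proof in \cite{BL} takes place on an $m$-separating log resolution of the curve. It finds the connected components of $\X_m$ from the solution of the embedded Nash problem for branches \cite{Nash}, and it obtains equations for them from Puiseux expansions. On the Floer side it deforms the symplectic monodromy at radius zero constructed in \cite{FP}. The two answers are then matched by computing genera and numbers of components and punctures.

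We work instead on the minimal normal crossing resolution of the suspension $z^m=f(x,y)$. Arcs in the contact locus become arcs on which $z$ has order one, and $\varphi^m$ becomes the monodromy of $z$. Hence only the exceptional curves $E$ along which $z$ vanishes to order one play a role. We show that each of them contributes $H_c^\bullet(E^\circ)$, with the same shift, to both sides, where $E^\circ$ is $E$ minus the other components of $\{z=0\}$. Different curves do not interact, on either side, because their meridians are not freely homotopic. None of the steps listed in the previous paragraph is needed.

Several ideas come from earlier work. Nicaise and Sebag \cite{NS} studied contact loci at the motivic level through ramified base change and components of multiplicity one. Koll\'ar and N\'emethi \cite{KN} separated families of arcs by the homotopy classes of their boundary loops, and in \cite{Nash} the Dehn twists in the monodromy are used to separate strata of contact loci. Splitting the Floer complex of a surface map by fixed point classes goes back to Seidel \cite{Sei96}; it was used by Gautschi \cite{Gau} for maps of finite type, and again in \cite{BL}. Proposition \ref{nielsen} is a variant of known descriptions of these classes \cite{JG,Gau}, and we prove it in full.

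Section \ref{prelim} introduces the suspension, describes its monodromy and proves the statement on meridians. Section \ref{contact} computes $H_c^\bullet(\X_m)$, and Section \ref{floer} computes $\HF_\bullet(\varphi^m,+)$. Theorem \ref{main} is deduced in Section \ref{compare}.

\section{Preliminaries on the suspension}\label{prelim}

In Sections \ref{prelim}--\ref{floer} we assume that $f$ is singular at the origin. The smooth case is treated in Section \ref{compare}.

\subsection{Resolution data}

Let $\BB_\varepsilon$ be a closed Milnor ball for $f$, and let $\DD_\delta\subset\C$ be a closed disk, which we shrink when necessary. The hypersurface
\[
Z=\{(x,y,z)\in\BB_\varepsilon\times\DD_\delta\mid f(x,y)=z^m\}
\]
is smooth away from the origin, hence normal. Consider the resolutions $\pi\colon W\to Z$ which are isomorphisms away from the origin and for which
\[
D=\operatorname{div}(z\circ\pi)=\sum_E N_EE
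\]
has simple normal crossings. We fix one for which $D$ has as few components as possible, and we write $z$ for $z\circ\pi$. As for any normal surface singularity, $\pi^{-1}(0)$ is connected, the exceptional curves have negative self-intersection, and $\pi$ is the blow-up of an ideal which is trivial away from the origin. In particular $D$ is connected. The projection $\mu\colon W\to\C^2$ is a local biholomorphism outside $D$.

A \emph{node} is a point where two components of $D$ meet, and $E^\circ$ denotes the component $E$ minus its nodes. Let $\cS\neq\varnothing$ be the set of non-exceptional components; these are the strict transforms of the branches of $f$. Each $E\in\cS$ is a disk with $N_E=1$. It has exactly one point over the origin, and this point is its only node. (If $\pi$ is an isomorphism, this holds because $f$ is singular.)

\begin{definition}
We denote by $\cE_1$ the set of exceptional curves $E$ with $N_E=1$. For $E\in\cE_1\cup\cS$ we put
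\[
k_E=\ord_E\mu^*(dx\wedge dy)-(m-1).
\]
\end{definition}

Thus $k_E$ is the discrepancy of $E$ over $Z$, and it is zero for $E\in\cS$.

\subsection{Describing the monodromy}\label{model}

Put $P=\{|z|=\delta\}\subset W$, a deformation retract of $W\setminus D$. The map $\mu$ identifies $\{z=\delta\}$ with the Milnor fiber $M$, and $z\colon P\to\partial\DD_\delta$ with the pullback of the Milnor fibration by $z\mapsto z^m$. We apply A'Campo's topological construction \cite{AC} to this fibration.

Around each node, say in $E\cap F$, choose a small bidisk with coordinates $(u,w)$ such that $E=\{w=0\}$, $F=\{u=0\}$ and $z=u^{N_F}w^{N_E}$. Let $\Sigma_E$ be the compact surface obtained by removing the open bidisks from $E$. Choose a smooth tubular projection onto $\Sigma_E$ which is $(u,w)\mapsto u$ near the bidisks and, if $E\in\cS$, preserves $\mu^{-1}(\partial\BB_\varepsilon)$. For small $\delta$, the manifold $P$ is the union of the following pieces.
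\begin{itemize}
\item For each $E$, a circle bundle $P_E\to\Sigma_E$. On each of its fibers, $z$ is a covering of $\partial\DD_\delta$ of degree $N_E$.
\item In each bidisk, a thickened torus with coordinates $\arg u$, $\arg w$ and $s\in[0,1]$. Here $s$ is the decreasing affine function of $\log|u|$ which equals $0$ on $P_E$ and $1$ on $P_F$.
\end{itemize}

Fix a smooth increasing bijection $\rho\colon[0,1]\to[0,1]$ with $\rho(1-s)=1-\rho(s)$, all of whose derivatives vanish at the endpoints. We lift the rotation $z\mapsto e^{2\pi i\tau}z$ to a smooth flow $\Phi_\tau$ on $P$. On $P_E$ it moves points along the circle fibers, and on a thickened torus it is
\begin{equation}\label{flow}
\Phi_\tau(u,w)=\bigl(e^{2\pi i\tau\rho(s)/N_F}u,\ e^{2\pi i\tau(1-\rho(s))/N_E}w\bigr).
\end{equation}
This definition is symmetric in $E$ and $F$. Let $\psi=\Phi_1|_M$. Near $\partial P$ the flow comes from a trivialization which extends over $\DD_\delta$. The same is true of the parallel transport defining $\varphi^m$, so $\psi$ and $\varphi^m$ are smoothly isotopic relative to a neighborhood of $\partial M$.

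The surface $M_E=M\cap P_E$ covers $\Sigma_E$ with degree $N_E$, and $\psi$ permutes each fiber of this covering cyclically. A thickened torus meets $M$ in $c=\gcd(N_E,N_F)$ annuli, which we call \emph{necks}. A neck has coordinates $(\theta,s)\in\R/\Z\times[0,1]$, where up to additive constants
\[
\arg u=2\pi\theta N_E/c,\qquad \arg w=-2\pi\theta N_F/c.
\]
Since $u$ is a local holomorphic coordinate on the neck, $d\theta\wedge ds$ gives the complex orientation. By \eqref{flow}, $\psi$ permutes the necks and preserves the forms $d\theta\wedge ds$. Fix a common multiple $L\geq 1$ of all the $N_E$.

\begin{lemma}\label{dynamics}
\begin{enumerate}[(i)]
\item $\Fix\psi$ is the disjoint union of the surfaces $M_E\cong\Sigma_E$ with $E\in\cE_1\cup\cS$.
\item $\psi^L$ is the identity on every $M_E$. On each neck $A$ it is the twist $(\theta,s)\mapsto(\theta+n_A\rho(s),s)$ for some integer $n_A>0$.
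\end{enumerate}
\end{lemma}

\begin{proof}
The statements about $M_E$ are clear. For $0<s<1$ we have $0<\rho(s)/N_F<1$, so $\Phi_1$ moves $u$. Setting $\tau=L$ in \eqref{flow} gives the twist, with $n_A=L/\lcm(N_E,N_F)$.
\end{proof}

\subsection{Fixed point classes}

Two fixed points of $\psi$ are \emph{equivalent} if they are joined by a path $\alpha$ such that $\psi\circ\alpha$ is homotopic to $\alpha$ with fixed endpoints. The next proposition is the only place where the minimality of $W$ is used.

\begin{proposition}\label{nielsen}
Let $E,F\in\cE_1\cup\cS$. If $p\in M_E$ and $q\in M_F$ are equivalent, then $E=F$.
\end{proposition}

\begin{proof}
\emph{Step 1: collapsing disks.} A \emph{tail} is a maximal chain $E_1,\dots,E_r$ of rational exceptional curves in which $E_1$ has one node and the others have two. We say that it is \emph{attached} to the remaining component $E_{r+1}$ met by $E_r$. For $i\leq r$ we have $E_i^2\leq-2$, since otherwise $E_i$ could be contracted without losing simple normal crossings. Write $N_i=N_{E_i}$ and $N_0=0$. The equation $D\cdot E_i=0$ gives $N_{i+1}-N_i\geq N_i-N_{i-1}$, so
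\begin{equation}\label{tail}
N_i\geq iN_1\qquad\text{for }1\leq i\leq r+1.
\end{equation}
In particular $N_{r+1}\geq2$, and $E_{r+1}$ is exceptional. Not all of its nodes lie on tails attached to it, because $D$ is connected and $\cS\neq\varnothing$. So it has at least two nodes, and by maximality it has positive genus or at least three nodes.

The surface $M_{E_1}$ consists of $N_1$ disks, and $M_{E_2},\dots,M_{E_r}$ consist of annuli. Together with the necks at the $r$ nodes of the tail, they form $N_1$ disjoint closed disks. Collapse each such disk, for every tail, to a point. We get a topological surface $\overline M$, on which $\psi$ induces an orientation-preserving homeomorphism $\overline\psi$. It is the union of the remaining necks and of the images $\overline M_R$ of the $M_R$, for $R$ not in a tail. Call the connected components of the $\overline M_R$ \emph{blocks}. Every block has nonempty boundary, and $\overline\psi^L$ is the identity on it.

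No block is a disk. Since $\overline\psi$ permutes the components of $\overline M_R$ transitively, it suffices to check that $\chi(\overline M_R)\leq0$. If no tail is attached to $R$, then $\chi(\overline M_R)=N_R\chi(\Sigma_R)\leq0$. Otherwise let $R$ have genus $g$ and $v$ nodes, so that $g\geq1$ or $v\geq3$. At most $v-1$ tails are attached to $R$, and by \eqref{tail} each of them has at most $N_R/2$ disks. Hence
\[
\chi(\overline M_R)\leq N_R\Bigl(2-2g-v+\frac{v-1}{2}\Bigr)=\frac{N_R}{2}(3-4g-v)\leq0.
\]

\emph{Step 2: the twists cannot cancel.} As no block is a disk, van Kampen's theorem shows that blocks and necks are $\pi_1$-injective in $\overline M$. So the universal cover of $\overline M$ is a tree of universal covers of blocks, joined by strips covering the necks. The images of $p$ and $q$ are equivalent fixed points of $\overline\psi$. Therefore some lift $G$ of $\overline\psi$ fixes a lift $\tilde p$ of the first and a lift $\tilde q$ of the second. Let $V_0\ni\tilde p,\ V_1,\dots,V_l\ni\tilde q$ be the lifted blocks along the shortest path in the tree. Then $G$ preserves each $V_i$ and each strip between them. The map $G^L$ acts on $V_i$ as a deck transformation $d_i$, and $d_0$, $d_l$ are trivial because they have fixed points.

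Suppose that $l>0$, and let $j>0$ be the first index with $d_j$ trivial. For $0<i<j$, the nontrivial transformation $d_i$ preserves two different boundary lines of $V_i$. This forces the block under $V_i$ to be an annulus: any other block has a hyperbolic metric with geodesic boundary, and a hyperbolic translation has only one axis. Now cross from $V_0$ to $V_j$, orienting each boundary line we meet so that its direction followed by the direction of travel is positive. The map $G^L$ translates each of these lines by an integer number of turns. This number is $0$ on $V_0$ and does not change across an annular block. By Lemma \ref{dynamics}(ii) it increases by $n_A>0$ across a neck $A$, in whichever direction $A$ is crossed. So it is positive on $V_j$, a contradiction. Thus $l=0$.

\emph{Step 3: inside one block.} Let $V_0$ cover a component of $\overline M_R$. If $N_R=1$, then no tail is attached to $R$, and $E=F=R$. If $N_R>1$, then $E$ and $F$ lie in tails attached to $R$, and $\tilde p,\tilde q$ belong to the interior of $V_0$, which is a plane. On this plane $G$ is periodic, preserves orientation, and is not the identity. By Ker\'ekj\'art\'o's theorem \cite{CK}, such a homeomorphism is conjugate to a rotation, so $\tilde p=\tilde q$. Hence $E$ and $F$ lie in the same tail. By \eqref{tail}, only the first curve of a tail can have multiplicity one, so $E=F$.
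\end{proof}

A \emph{meridian} of $E$ is the oriented boundary of a small holomorphic disk transverse to $E$ at a point of $E^\circ$. Its free homotopy class in $W\setminus D$ depends only on $E$.

\begin{corollary}\label{meridians}
Meridians of different curves in $\cE_1$ are not freely homotopic in $W\setminus D$.
\end{corollary}

\begin{proof}
The classes of the meridians of $E,F\in\cE_1$ are represented by the closed orbits of $\Phi$ through points $p\in M_E$ and $q\in M_F$. A free homotopy between these orbits can be retracted into $P$. Lift it, as a map of the square $[0,1]^2$, to the covering $M\times\R\to P$, $(\xi,\tau)\mapsto\Phi_\tau(\xi)$, and project to $M$. The resulting map $h$ satisfies $h(0,\tau)=p$, $h(1,\tau)=q$ and $h(a,0)=\psi(h(a,1))$. So $p$ and $q$ are equivalent, and $E=F$.
\end{proof}

\section{Topology of the contact loci}\label{contact}

All arcs in this section are convergent, and jets in $\C^2$ are identified with polynomial arcs.

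\subsection{Decomposing the contact locus}

Call an arc $\gamma\colon(\C,0)\to(\C^2,0)$ \emph{admissible} if its $m$-jet lies in $\X_m$. Then $f(\gamma(t))$ has a unique $m$-th root of the form $\zeta_\gamma(t)=t+O(t^2)$, and the arc $(\gamma,\zeta_\gamma)$ in $Z$ lifts uniquely to $W$. In other words, there is a unique arc $\tilde\gamma$ in $W$ such that
\begin{equation}\label{lift}
\mu\circ\tilde\gamma=\gamma,\qquad z(\tilde\gamma(t))=t+O(t^2).
\end{equation}
This arc is centered over the origin and has intersection number one with $D$. Hence it is transverse to a curve $E=E(\gamma)\in\cE_1$ at a point of $E^\circ$.

\begin{lemma}\label{decomposition}
The curve $E(\gamma)$ depends only on the $m$-jet of $\gamma$, and the sets $\X_{m,E}=\{\gamma\in\X_m\mid E(\gamma)=E\}$, for $E\in\cE_1$, are open and closed in $\X_m$.
\end{lemma}

\begin{proof}
Let $\gamma_a$ be a continuous family of admissible arcs defined on a common disk. Locally in $a$ there is an $r>0$ such that, for $|t|\leq r$, we have $|t^{-m}f(\gamma_a(t))-1|<1$ and $(\gamma_a(t),\zeta_{\gamma_a}(t))\in Z$. The restrictions of the arcs $(\gamma_a,\zeta_{\gamma_a})$ to $|t|=r$ form a continuous family of loops in $Z\setminus\{z=0\}=W\setminus D$. Shrinking $r$ deforms each loop to a meridian of $E(\gamma_a)$. By Corollary \ref{meridians}, $E(\gamma_a)$ is locally constant in $a$. Apply this to the segment from an admissible arc to its $m$-jet, and to the family parametrized by $\X_m$.
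\end{proof}

\subsection{The cohomology of each piece}

We use the following form of the Thom isomorphism. If $Y\to X$ is an oriented locally trivial fibration of locally compact Hausdorff spaces with fiber $\C^d$, then $H_c^{\bullet+2d}(Y)\cong H_c^\bullet(X)$. This follows at once from the Leray spectral sequence with compact supports.

\begin{proposition}\label{arc-side}
For $E\in\cE_1$ we have $H_c^{\bullet+2m}(\X_{m,E})\cong H_c^{\bullet+2k_E}(E^\circ)$.
\end{proposition}

\begin{proof}
Let $e=k_E+m-1\geq0$ be the order of the Jacobian of $\mu$ along $E$, and fix $\ell\geq\max\{m,2e+1\}$. Let $\X\cong\X_{m,E}\times\C^{2(\ell-m)}$ be the space of $\ell$-jets whose $m$-jet lies in $\X_{m,E}$. Let $\Y$ be the complex manifold of $\ell$-jets $\beta$ in $W$ with $\beta(0)\in E^\circ$ and $z(\beta(t))=t+O(t^2)$. Near each point of $E^\circ$ the function $z$ is part of a coordinate system $(u,z)$, so $\Y\to E^\circ$ is a holomorphic fiber bundle with fiber $\C^{2\ell-1}$.

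Composition with $\mu$ gives a map $\mu_\ell\colon\Y\to\X$, and sending $\gamma$ to the $\ell$-jet of $\tilde\gamma$ gives a section $\sigma$ of it. We show that $\mu_\ell$ is a fiber bundle with fiber $\C^e$.

\emph{The section is continuous.} Write $W\subset Z\times\mathbb P^r$ as the blow-up of an ideal $(h_0,\dots,h_r)$ which is trivial away from the origin, and let $b$ be the order of this ideal along $E$. For every $\gamma\in\X$ we have $\min_i\ord_th_i(\gamma,\zeta_\gamma)=b$. Hence
\[
\tilde\gamma=\bigl(\gamma,\ \zeta_\gamma,\ [t^{-b}h_0(\gamma,\zeta_\gamma):\dots:t^{-b}h_r(\gamma,\zeta_\gamma)]\bigr),
\]
where the homogeneous coordinates do not all vanish at $t=0$. All Taylor coefficients in this formula depend continuously on $\gamma$.

\emph{The fibers are affine spaces.} Here we follow \cite[Lemma 3.4]{DL99}. Let $\gamma\in\X$ and work in coordinates $(u,z)$ around $\tilde\gamma(0)$. The Jacobian matrix $J=D\mu(\tilde\gamma(t))$ has determinant of order $e$, so $J'=t^eJ^{-1}$ is holomorphic. Let $K_\gamma$ be the kernel of $J$ acting on $(\C[t]/(t^{\ell+1}))^2$, and put $n=\ell+1-e\geq e+2$. By the Smith normal form, $K_\gamma$ has dimension $e$ and its elements are divisible by $t^n$. We claim that
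\begin{equation}\label{fiber}
\mu_\ell^{-1}(\gamma)=\sigma(\gamma)+K_\gamma.
\end{equation}
Taylor's formula gives
\[
\mu(\tilde\gamma+t^nv)=\gamma+t^nJv+t^{2n}Q(t,v),
\]
with $Q$ holomorphic near $\{0\}\times\C^2$. Since $n\geq2$ and $2n\geq\ell+1$, a jet of the form $\sigma(\gamma)+t^nv$ lies in $\Y$, and it lies over $\gamma$ exactly when $t^nv\in K_\gamma$. It remains to see that every point of the fiber has this form. Represent the point by an arc $\beta$, so that $\mu\circ\beta=\gamma+t^{\ell+1}c(t)$. The equation $\mu(\tilde\gamma+t^nv)=\mu\circ\beta$ is equivalent to
\[
v+t^{n-e}J'Q(t,v)=J'c,
\]
which has a holomorphic solution $v(t)$ by the implicit function theorem. Both $\tilde\gamma+t^nv$ and $\beta$ satisfy \eqref{lift} for the admissible arc $\mu\circ\beta$, so they are equal. This proves \eqref{fiber}.

Over an open subset of $\X$ on which $\tilde\gamma(0)$ stays in one chart, the $K_\gamma$ are the kernels of a continuous family of linear maps of constant rank. So they form a complex vector bundle, and by \eqref{fiber} translation by $\sigma$ identifies this bundle with $\mu_\ell$. Thus $\mu_\ell$ is locally trivial, and it is oriented by the complex structure of its fibers. Applying the Thom isomorphism three times,
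\[
H_c^j(\X_{m,E})\cong H_c^{j+4(\ell-m)}(\X)\cong H_c^{j+4(\ell-m)+2e}(\Y)\cong H_c^{j-4m+2e+2}(E^\circ).
\]
Finally, $-4m+2e+2=-2m+2k_E$.
\end{proof}

\section{Floer homology of the Milnor fibration}\label{floer}

\subsection{Open books and Floer homology}\label{floer-facts}

We recall the definitions for a compact connected oriented surface $M$ with boundary. A \emph{Liouville form} is a $1$-form $\lambda$ with $d\lambda>0$ and $\lambda|_{\partial M}>0$; these conditions are convex. An \emph{abstract contact open book} is a triple $(M,\lambda,\phi)$, where $\phi$ is a diffeomorphism equal to the identity near $\partial M$ and $\phi^*\lambda-\lambda$ is exact. An \emph{isotopy} is a smooth family $(M,\lambda_a,\phi_a)$ of such triples, with all $\phi_a$ equal to the identity on a fixed neighborhood of $\partial M$. Hamiltonian vector fields are defined by $d\lambda(X^H,\cdot)=dH$.

A trivialization of $TM$ turns $D\phi$, rescaled to have determinant one, into a map $M\to\Sp(2)$. A \emph{grading} of $\phi$ is a lift of this map to the universal cover of $\Sp(2)$. It is determined by its value at one point. Its value at a fixed point is a class of paths starting at the identity, whose Maslov index \cite{RS} is the \emph{Conley--Zehnder index} $\CZ$. The loop $\tau\mapsto e^{2\pi ik\tau}$ has index $2k$.

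For the Milnor fibration, the form $\eta=dx\wedge dy/df$ trivializes the tangent bundles of all fibers. The differentials of parallel transport then give a path in $\Sp(2)$ for each point of $M$, and this is the grading of $\varphi$ and of its iterates. It is trivial near $\partial M$, where both $\eta$ and the trivialization of the fibration extend over the disk.

We use the following two properties of Floer homology.

\begin{proposition}[{\cite[Proposition 6.2]{FP}}]\label{invariance}
Graded abstract contact open books which are isotopic, with continuously varying gradings, have isomorphic Floer homology.
\end{proposition}

\begin{proposition}[{\cite[Appendix C]{McL}, \cite[Proposition 6.3 and \S6.3]{FP}}]\label{mclean}
Let $(M,\lambda,\phi)$ be a graded abstract contact open book. Suppose that $\Fix\phi$ is a finite disjoint union of compact connected subsurfaces $B$, and that near each $B$ the map $\phi$ is the time-one flow of a Hamiltonian $H_B\geq0$ with zero set $B$. Then $\HF_\bullet(\phi,+)$ is computed by a Floer complex whose generators are constant loops at points of the subsurfaces $B$. Filtering it by the action of $B$ gives a spectral sequence with first page
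\[
\bigoplus_B H_{\bullet+1+\CZ(B)}(B,\partial B\setminus\partial M).
\]
\end{proposition}

The spectral sequence is constructed over $\Z$ in \cite{McL}, and it is written in the present conventions, over $\Z/2$, in \cite{FP}. We use it over $\Z$, as in \cite[\S4.4]{BL}. About the differential of the Floer complex we need only one fact from its definition: the coefficient between two generators counts certain maps $U\colon\R^2\to M$ which satisfy $\phi(U(a,\tau+1))=U(a,\tau)$ and converge to these generators as $a\to\pm\infty$.

\subsection{Making the representative exact}

On a surface, it is elementary to make the map $\psi$ of \S\ref{model} exact and to compare it with $\varphi^m$.

\begin{lemma}\label{exact}
There is a Liouville form $\lambda$ on $M$ such that $\psi^*\lambda-\lambda$ is exact and $d\lambda=d\theta\wedge ds$ on every neck.
\end{lemma}

\begin{proof}
Choose an area form equal to $d\theta\wedge ds$ on the necks. It is invariant under $T=\psi^L$. Since $M$ is connected and has boundary, it has a primitive $\lambda_0$ which is positive on $\partial M$.

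For a neck $A$, let $\kappa_A\in H^1(M;\R)$ be the class of the form $d\rho(s)$ extended by zero, and let $V$ be the span of these classes. The form $T^*\lambda_0-\lambda_0$ is closed and vanishes outside the necks, so its class lies in $V$. A closed $1$-form $\beta$ vanishing near $\partial M$ defines a linear functional $l=\int_M\beta\wedge\cdot\,$ on $V$, and by Poincar\'e duality every functional arises in this way. The number $l(\kappa_A)$ is the period of $\beta$ on the core of $A$, so Lemma \ref{dynamics}(ii) gives
\[
[T^*\beta-\beta]=\sum_An_A\,l(\kappa_A)\,\kappa_A.
\]
The right-hand side defines a linear map $V^*\to V$. It is injective, because $\sum_An_Al(\kappa_A)^2>0$ for $l\neq0$, and hence surjective. So we may choose $\beta$ such that $T^*\lambda_1-\lambda_1$ is exact for the Liouville form $\lambda_1=\lambda_0+\beta$. Now put
\[
\lambda=\frac1L\sum_{j=0}^{L-1}(\psi^j)^*\lambda_1.
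\]
This is a Liouville form by convexity, and $\psi^*\lambda-\lambda=(T^*\lambda_1-\lambda_1)/L$ is exact. Since $\psi$ preserves the forms $d\theta\wedge ds$, the condition on the necks still holds.
\end{proof}

The next lemma is Moser's trick. A version with a fixed Liouville form appears in \cite[\S4.3]{BL}.

\begin{lemma}\label{moser}
Let $(M,\lambda_0,\phi_0)$ and $(M,\lambda_1,\phi_1)$ be abstract contact open books on the same oriented surface. If $\phi_0$ and $\phi_1$ are smoothly isotopic relative to a neighborhood of $\partial M$, then the open books are isotopic.
\end{lemma}

\begin{proof}
Let $\phi_a$, $a\in[0,1]$, be the smooth isotopy. Write $\phi_i^*\lambda_i-\lambda_i=dF_i$ for $i=0,1$, and define $\lambda_a$ and $F_a$ by linear interpolation. The form $\beta_a=\phi_a^*\lambda_a-\lambda_a-dF_a$ vanishes near $\partial M$, and vanishes identically for $a=0,1$. For $\tau\in[0,1]$,
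\[
\omega_{a,\tau}=d(\lambda_a+\tau\beta_a)=(1-\tau)\,d\lambda_a+\tau\,\phi_a^*d\lambda_a
\]
is an area form. Let $\chi_{a,\tau}$ be the flow, in the time $\tau$, of the vector field defined by $\omega_{a,\tau}(X_{a,\tau},\cdot)=-\beta_a$. By Cartan's formula, the $\tau$-derivative of $\chi_{a,\tau}^*(\lambda_a+\tau\beta_a)$ is exact. Integrating, we find that $(\phi_a\circ\chi_{a,1})^*\lambda_a-\lambda_a$ is exact. As $\chi_{a,1}$ is the identity near $\partial M$, and is the identity everywhere for $a=0,1$, the family $(M,\lambda_a,\phi_a\circ\chi_{a,1})$ is the required isotopy.
\end{proof}

\subsection{Computing the Floer homology}

\begin{proposition}\label{floer-side}
There is an isomorphism
\[
\HF_\bullet(\varphi^m,+)\cong\bigoplus_{E\in\cE_1}H_{\bullet+1+2k_E}(\Sigma_E,\partial\Sigma_E).
\]
\end{proposition}

\begin{proof}
Take $\lambda$ from Lemma \ref{exact}, and grade $\psi$ by reading $D\Phi_\tau$ in the trivialization $\eta$. Let $E\in\cE_1\cup\cS$. The tubular projection and the function $z$ identify the part of $W$ over $\Sigma_E$ with $\Sigma_E\times\DD_\delta$, and $\Phi_\tau$ rotates the second factor. Since $df=mz^{m-1}dz$, on this set $\eta=z^{k_E}\eta'$, where $\eta'$ is a fiberwise $1$-form with no zeros or poles. At a point of $M_E$, the loop $D\Phi_\tau$ read in the trivialization $\eta'$ extends over $\DD_\delta$, so it is contractible. Read in the trivialization $\eta$, it is therefore homotopic to $\tau\mapsto e^{2\pi ik_E\tau}$. Hence
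\[
\CZ(M_E)=2k_E.
\]
Taking $E\in\cS$, we see that the grading of $\psi$ is trivial near $\partial M$. The grading of $\varphi^m$ has this property too, and keeps it when carried along the isotopy given by Lemma \ref{moser}. So it is carried to the grading of $\psi$, and Proposition \ref{invariance} gives $\HF_\bullet(\varphi^m,+)\cong\HF_\bullet(\psi,+)$.

Consider a neck joining $M_E$, at $s=0$, to some $M_F$. As $N_E=1$, formula \eqref{flow} reads $\psi(\theta,s)=(\theta+\rho(s)/N_F,s)$. This is the time-one flow of $H=N_F^{-1}\int_0^s\rho$, which is positive for $s>0$ and extends smoothly by zero over $M_E$. By Lemma \ref{dynamics}(i), Proposition \ref{mclean} applies to $\psi$, with the surfaces $M_E$ in the role of $B$.

A map $U$ counted by the differential is a homotopy with fixed endpoints between the path $U(\cdot,1)$ and its image $U(\cdot,0)$ under $\psi$. By Proposition \ref{nielsen}, its two limits lie in the same $M_E$. The Floer complex therefore coincides with its associated graded complex, and
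\[
\HF_\bullet(\psi,+)\cong\bigoplus_{E\in\cE_1\cup\cS}H_{\bullet+1+2k_E}(M_E,\partial M_E\setminus\partial M).
\]
For $E\in\cS$ the pair consists of an annulus and one of its boundary circles, so its homology vanishes. For $E\in\cE_1$ it is $(\Sigma_E,\partial\Sigma_E)$.
\end{proof}

\section{Comparing the two sides}\label{compare}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $f$ is singular. For $E\in\cE_1$, the curve $E^\circ$ is homeomorphic to the interior of the compact oriented surface $\Sigma_E$. So $H_c^j(E^\circ)$ and $H_j(\Sigma_E,\partial\Sigma_E)$ are free of the same finite rank for every $j$. Lemma \ref{decomposition} and Propositions \ref{arc-side} and \ref{floer-side} now give
\[
H_c^{\bullet+2m+1}(\X_m)\cong\bigoplus_{E\in\cE_1}H_c^{\bullet+1+2k_E}(E^\circ)\cong\bigoplus_{E\in\cE_1}H_{\bullet+1+2k_E}(\Sigma_E,\partial\Sigma_E)\cong\HF_\bullet(\varphi^m,+).
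\]

Suppose now that $f$ is smooth. Taking $f$ as a coordinate shows that $\X_m\cong\C^m$. The fiber $M$ is a disk and the Milnor fibration extends over the origin of the base, so $\varphi^m$ is smoothly isotopic to the identity relative to a neighborhood of $\partial M$. Its grading is trivial near $\partial M$. Lemma \ref{moser} and Propositions \ref{invariance} and \ref{mclean}, with $B=M$, give $\HF_\bullet(\varphi^m,+)\cong H_{\bullet+1}(M)$. Both sides of the theorem are thus $\Z$ for $\bullet=-1$ and zero otherwise.
\end{proof}

The proof also gives the groups explicitly.

\begin{corollary}
If $f$ is singular, then $\HF_\bullet(\varphi^m,+)\cong H_c^{\bullet+2m+1}(\X_m)$ is a free abelian group. It has a basis consisting, for each $E\in\cE_1$, of one element of degree $1-2k_E$ and $b_1(E^\circ)$ elements of degree $-2k_E$.
\end{corollary}

\begin{example}
Take $f=y^2-x^3$ and $m=6$. The resolution has a single exceptional curve $E$. It is elliptic, has one node, and satisfies $N_E=1$ and $k_E=-1$. So the only nonzero groups are $\HF_2(\varphi^6,+)=\Z^2$ and $\HF_3(\varphi^6,+)=\Z$. Writing jets as $(\sum a_it^i,\sum b_it^i)$, one finds directly that $\X_6\cong\{b_3^2-a_2^3=1\}\times\C^7$. Its nonzero groups are $H_c^{15}=\Z^2$ and $H_c^{16}=\Z$, in agreement with the shift $2m+1=13$.
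\end{example}

\end{document}
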